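\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Complete solution of polynomiality and positivity constraints on generalized parton distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit family of double distributions obeying the positivity bounds is shown to be complete for hadrons of nonzero mass: a double distribution obeys these bounds if and only if it is a limit of members of the family. The generalized parton distributions converge at every skewness, in the ERBL region as well as in the DGLAP region. The result covers spin-0 hadrons and the distributions $H,E,\tilde H,\tilde E$ of spin-1/2 hadrons.
\end{abstract}

\maketitle

\section{Introduction}

The QCD description of hard exclusive reactions is based on generalized parton distributions (GPDs) \cite{MRGDH,Rad,Ji,Diehl-rev,Guo}. Any model of these functions must respect two conditions of different origin. Lorentz invariance makes their Mellin moments polynomial in the skewness \cite{Ji}, and the positivity of the Hilbert space norm imposes an infinite set of inequalities \cite{PST,DFJK,P-bounds}. Pobylitsa \cite{P-solution} found a representation which meets both conditions for spin-0 hadrons. He also noted that it cannot contain all solutions, since it does not involve the hadron mass $M$ while the combined constraints do.

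In this paper all solutions with $M>0$ are described. They are exactly the limits of finite sums of explicit elementary terms, each specified by a polynomial and an impact parameter. The result is then extended to the nucleon.

For a spin-0 hadron the GPD is
\begin{equation}
H^{(N)}(x,\xi,t)=\int\frac{d\lambda}{2\pi}\,e^{i\lambda x}\langle P_2|O^{(N)}(\lambda,n)|P_1\rangle ,
\end{equation}
where
\begin{equation}
n^2=0,\quad n(P_1+P_2)=2,\quad \Delta=P_2-P_1,\quad \xi=-\tfrac12(n\Delta),\quad t=\Delta^2 .
\end{equation}
The light-ray operator $O^{(N)}$ contains $N$ factors of $n^\mu$, with $N=0,1,2$ for scalar partons, quarks and gluons respectively \cite{P-solution}. We often use $\tau=-t/M^2$ instead of $t$.

The paper is organized as follows. Section \ref{constraints} formulates the constraints and recalls the known solutions. Section \ref{ansatz} gives the ansatz and states the main result. The corresponding GPDs and forward distributions are computed in Sections \ref{gpds} and \ref{forward}. Section \ref{regular} reduces the problem to smooth double distributions, and completeness is proved in Section \ref{proof}. Sections \ref{schemes} and \ref{nucleon} treat other forms of the double distribution representation and spin-1/2 hadrons. Appendix \ref{app} removes an auxiliary assumption on the $t$ dependence.

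\section{Polynomiality and positivity}
\label{constraints}

The moment $\int dx\,x^mH^{(N)}$ must be a polynomial in $\xi$ of degree at most $m+N$. As is customary, we understand this constraint as the existence of a double distribution (DD) \cite{MRGDH,Rad,Chouika}. Let $\Omega$ be the triangle
\begin{equation}
\alpha_1\ge0,\qquad \alpha_2\ge0,\qquad \beta\equiv1-\alpha_1-\alpha_2\ge0 .
\end{equation}
We start from the representation of Ref.~\cite{P-solution},
\begin{equation}
H^{(N)}=(1-x)^N\mathcal R[F],\qquad
\mathcal R[F]=2\int_\Omega d^2\alpha\,F(\alpha_1,\alpha_2,\tau)\,
\delta\big[\alpha_1(1+\xi)+\alpha_2(1-\xi)-1+x\big].
\label{DD}
\end{equation}
Real $\xi$-even GPDs correspond to real $F$ symmetric in $\alpha_1,\alpha_2$. The GPD (\ref{DD}) vanishes at $x<-|\xi|$. The antiparton part comes from a second DD by the reflection $x\to-x$ and is treated in the same way. One can also add terms concentrated on the line $\beta=0$,
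\begin{equation}
\sum_{j=0}^N\xi^j\int_{-1}^1d\alpha\,D_j(\alpha,t)\,\delta(x-\xi\alpha).
\label{Dterms}
\end{equation}
All of them will be called $D$-terms \cite{PW}. They live in the ERBL region $|x|\le|\xi|$, where the positivity bounds do not apply.

The DGLAP region $|\xi|<x<1$ is the square $0<r_1,r_2<1$ in the variables
\begin{equation}
r_1=\frac{1-x}{1+\xi},\qquad r_2=\frac{1-x}{1-\xi},\qquad 1-x=\frac{2r_1r_2}{r_1+r_2}.
\end{equation}
We assign to the hadron $P_i$ the point $X_i=(\mathbf v_i,r_i)$ of $\mathbb R^3$, with $\mathbf v_i=-r_iP_i^\perp/M$. In the frame $P_1^\perp+P_2^\perp=0$ one has $t=-(|\Delta^\perp|^2+4\xi^2M^2)/(1-\xi^2)$, so that
\begin{equation}
\mathbf v\equiv\mathbf v_1-\mathbf v_2=\frac{1-x}{1-\xi^2}\frac{\Delta^\perp}{M},\qquad
\tau r_1r_2=\mathbf v^2+(r_1-r_2)^2=|X_1-X_2|^2 .
\label{distance}
\end{equation}
Thus a GPD in the DGLAP region is a kernel on the slab $0<r<1$. Equation (\ref{DD}) gives
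\begin{equation}
\mathcal R[F]=(r_1+r_2)K_F,\qquad K_F=\int_0^1dy\,F(yr_1,\bar yr_2,\tau),\qquad \bar y=1-y .
\label{KF}
\end{equation}

Below, a positive kernel always means a positive semidefinite one. Let $\tilde F^{(N)}(x,\xi,b^\perp)$ be the Fourier transform of $H^{(N)}$ in $\Delta^\perp$. The general bound of Ref.~\cite{P-bounds}, in the form given in Appendix A of Ref.~\cite{P-solution}, says that
\begin{equation}
(1-x)^{-N-1}\tilde F^{(N)}\Big(x,\xi,\frac{1-x}{1-\xi^2}b^\perp\Big)
=\frac{M^2}{(r_1r_2)^2}\int\frac{d^2v}{(2\pi)^2}\,e^{iM\mathbf vb^\perp}(1-x)^{1-N}H^{(N)}
\end{equation}
is a positive kernel in $r_1,r_2$ for every $b^\perp$. Equivalently, $(1-x)^{1-N}H^{(N)}=2r_1r_2K_F$ is a positive kernel on the slab:
\begin{equation}
\int d^3X_1\,d^3X_2\,f(X_1)f^*(X_2)\,K_F(X_1,X_2)\ge0
\label{pos}
\end{equation}
for all smooth $f$ with compact support in $0<r<1$. A DD obeying (\ref{pos}) will be called a solution.

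A generic DD is not a solution, and a generic wave function overlap \cite{DFJK} need not have a DD. Besides the representation of Ref.~\cite{P-solution}, the known families of solutions include superpositions of triangle graphs \cite{P-triangle} and spectator models \cite{HM}. In the covariant extension \cite{Chouika,Chouika2,Morgado} one chooses an overlap and inverts Eq.~(\ref{KF}). The inverse is unique but unstable, so a good approximation in the DGLAP region gives no control of the ERBL region. M\"uller \cite{Mueller} derived explicit inversion formulas for wave functions which are Laplace transforms. To our knowledge, none of these methods has been shown to yield an explicit family from which every solution can be obtained.

\section{Ansatz for double distributions}
\label{ansatz}

For a function $K(r_1,r_2,\tau)$ entire in $r_1,r_2$ we define
\begin{equation}
\mathcal B[K]=(1+\alpha_1\partial_1+\alpha_2\partial_2)\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,
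K\big(\alpha_1(1+e^{i\theta}),\,\alpha_2(1+e^{-i\theta}),\,\tau\big),
\label{B}
\end{equation}
where $\partial_i=\partial/\partial\alpha_i$. This is a version, suited to entire functions, of the inversion formulas of Ref.~\cite{Mueller}. Our ansatz is a finite sum of elementary terms,
\begin{equation}
F=\sum_j\mathcal B\Big[p_j(r_1)\,p_j(r_2)\,J_0\Big(b_j\sqrt{\tau r_1r_2-(r_1-r_2)^2}\Big)\Big],
\label{ans}
\end{equation}
with arbitrary real polynomials $p_j$ and numbers $b_j\ge0$. The Bessel function $J_0$ is even, so the square root causes no singularity.

Fix $a\ge0$ and put
\begin{equation}
\|F\|_a=\int_\Omega d^2\alpha\,\beta^a|F| .
\end{equation}
The choice $a>0$ allows nonintegrable Regge singularities at $\beta=0$. The main result is the following.

\medskip
\noindent\textbf{Statement 1.} \emph{Let $M>0$, and let $F$ be a real symmetric DD depending continuously on $\tau\ge0$ in the norm $\|\cdot\|_a$. Then $F$ obeys the positivity bounds (\ref{pos}) if and only if there are DDs $F_n$ of the form (\ref{ans}) such that}
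\begin{equation}
\max_{0\le\tau\le T}\|F_n-F\|_a\to0\qquad\text{\emph{for every} }T>0 .
\label{conv}
\end{equation}
\emph{If the solution $F$ is a continuous function of $(\alpha,\tau)$ vanishing at $\alpha_1\alpha_2=0$, the convergence can be made uniform on every set $\Omega\times[0,T]$.}
\medskip

For $a=0$, Eqs.~(\ref{DD}) and (\ref{conv}) imply
\begin{equation}
\sup_{|\xi|\le1,\ 0\le\tau\le T}\int_{-1}^1dx\,\big|H_n^{(N)}-H^{(N)}\big|\to0 .
\label{convH}
\end{equation}
Hence the ERBL region and all generalized form factors are reproduced.

The ``if'' part of Statement 1 is checked in the next section. The converse is the substantial part, and it occupies Sections \ref{regular} and \ref{proof} and Appendix \ref{app}.

\section{Expression for GPDs}
\label{gpds}

The constant term of $(1+e^{i\theta})^m(1+e^{-i\theta})^n$ is $\binom{m+n}{m}$. Therefore
\begin{equation}
\mathcal B[r_1^mr_2^n]=\frac{(m+n+1)!}{m!\,n!}\,\alpha_1^m\alpha_2^n .
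\label{monomial}
\end{equation}
On $\Omega$ we have $\binom{m+n}{m}\alpha_1^m\alpha_2^n\le1$. The Cauchy estimates for the Taylor coefficients of $K$ then give, for any $\sigma>1$,
\begin{equation}
\max_\Omega|\mathcal B[K]|\le C_\sigma\max_{|r_1|,|r_2|\le\sigma}|K|,\qquad
C_\sigma=\sum_{m,n\ge0}\frac{m+n+1}{\sigma^{m+n}} ,
\label{Bbound}
\end{equation}
where $r_1,r_2$ are complex. The coefficient in Eq.~(\ref{monomial}) is the inverse of $\int_0^1dy\,y^m\bar y^n$, so that $K_{\mathcal B[K]}=K$. The kernel of the ansatz (\ref{ans}) is therefore
\begin{equation}
K_F=\sum_jp_j(r_1)\,p_j(r_2)\,J_0(b_j|\mathbf v|).
\label{Kans}
\end{equation}
The GPD equals $2(1-x)^{N-1}r_1r_2K_F$ in the DGLAP region and is given by Eq.~(\ref{DD}) in the ERBL region.

The function $J_0(b|\mathbf v|)$ is the average of $e^{i\mathbf b\mathbf v_1}e^{-i\mathbf b\mathbf v_2}$ over the directions of $\mathbf b$. Thus the kernel (\ref{Kans}) is positive, and $b_j/M$ has the meaning of an impact parameter.

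For a given $f$, the integral (\ref{pos}) involves only bounded $\tau$, and only $\beta$ bounded away from zero. Passing to the integration variables $x,\xi,\tau$, we see that it is bounded by a constant times $\max_{\tau\le T}\|F\|_a$ for some $T$. Positivity therefore survives the limit (\ref{conv}), which proves the ``if'' part of Statement 1. It survives the limit (\ref{convH}) for the same reason.

\section{Forward distribution}
\label{forward}

At $\xi=t=0$ Eq.~(\ref{Kans}) gives
\begin{equation}
H^{(N)}(x,0,0)=2(1-x)^{N+1}\sum_j\big[p_j(1-x)\big]^2 .
\end{equation}
The forward distributions of Ref.~\cite{P-solution} are superpositions of powers of $1-x$ with positive weights (see Section VI there). They are convex functions of $\ln(1-x)$, and so are their limits. A single term (\ref{ans}) with $p(r)=1-r$ gives $2x^2(1-x)^{N+1}$, which has an interior maximum. Thus the representation of Ref.~\cite{P-solution} remains incomplete even when its limits are included.

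\section{Regularization of double distributions}
\label{regular}

Here we show that any solution is a limit of solutions which are smooth in $\alpha$. The idea comes from the stability of the positivity bounds under evolution \cite{PST,P-bounds}: we convolute the GPD with a positive parton-in-parton GPD.

Take a smooth nonzero function $\mu\ge0$ supported in $[1,2]$. Following the Laplace-type construction of Refs.~\cite{P-solution,Mueller}, define
\begin{equation}
w(\alpha)=c_\epsilon\int_0^\infty d\lambda\,\lambda\,e^{-\epsilon\lambda}\mu(\lambda\alpha_1)\mu(\lambda\alpha_2),\qquad
\int_\Omega d^2\alpha\,w=1 .
\end{equation}
This function is smooth on the whole plane and vanishes unless $\alpha_1,\alpha_2>0$. As $\epsilon\to0$, the ratio $w/c_\epsilon$ increases to a function homogeneous of degree $-2$, whose integral diverges only at the origin. Hence $c_\epsilon\to0$, and $w$ concentrates at $\alpha=0$. For $u_1,u_2>1$ the substitution $s_i=\lambda\alpha_i$ yields
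\begin{equation}
\int_\Omega d^2\alpha\,w\,\delta(1-\alpha_1u_1-\alpha_2u_2)=c_\epsilon\,\hat\mu(\epsilon u_1)\hat\mu(\epsilon u_2),\qquad
\hat\mu(z)=\int ds\,\mu(s)e^{-sz}.
\label{wkernel}
\end{equation}

Let $w\star F$ be the image of the density $w(\alpha')F(\alpha'',\tau)$ on $\Omega\times\Omega$ under the map
\begin{equation}
\alpha_i=\alpha_i'+\beta'\alpha_i'',\qquad \beta=\beta'\beta''.
\end{equation}
With $F$ set to zero outside $\Omega$, we have for $\beta>0$
\begin{equation}
(w\star F)(\alpha)=\int_\Omega\frac{d^2\alpha'}{\beta'^2}\,w(\alpha')\,F\Big(\frac{\alpha-\alpha'}{\beta'}\Big)
=\int_\Omega\frac{d^2\alpha''}{\beta''}\,F(\alpha'')\,w\Big(\alpha-\frac{\beta}{\beta''}\alpha''\Big).
\label{star}
\end{equation}

The first form is an average of operators of norm at most one, which tend strongly to the identity as $\alpha'\to0$. So $\|w\star F-F\|_a\to0$ as $\epsilon\to0$. The convergence is uniform in $\tau\le T$, because the functions $F(\cdot,\tau)$ form a compact set. In the second form only $\beta''\ge\beta$ contributes. It shows that $w\star F$ is smooth in $\alpha$ on the half-plane $\beta>0$ and vanishes unless $\alpha_1,\alpha_2>0$.

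To compute the GPD, put $u_i=1/r_i$ and $\kappa=\alpha_1''u_1+\alpha_2''u_2$. Then
\begin{equation}
\alpha_1u_1+\alpha_2u_2=\kappa+\alpha_1'(u_1-\kappa)+\alpha_2'(u_2-\kappa).
\end{equation}
This is a weighted mean of $\kappa,u_1,u_2$, and the delta function in Eq.~(\ref{DD}) sets it to one. Since $u_i>1$, only $\kappa<1$ contributes. Integrating over $\alpha''$ at fixed $\kappa$, and over $\alpha'$ with the help of Eq.~(\ref{wkernel}), we find
\begin{equation}
\mathcal R[w\star F](X_1,X_2)=c_\epsilon\int_0^1\frac{d\kappa}{1-\kappa}\,
\hat\mu\Big(\epsilon\frac{u_1-\kappa}{1-\kappa}\Big)\hat\mu\Big(\epsilon\frac{u_2-\kappa}{1-\kappa}\Big)\,
\mathcal R[F](\kappa X_1,\kappa X_2).
\label{starR}
\end{equation}
The dilation $X_i\to\kappa X_i$ leaves $\xi$ and $t$ unchanged and multiplies $1-x$ by $\kappa$. A positive kernel remains positive after a dilation, and after multiplication by $g(r_1)g(r_2)$ with real $g$. Hence $w\star F$ is a solution.

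Finally, for $\rho>1$ we put
\begin{equation}
F^{\rm reg}(\alpha,\tau)=(w\star F)(\alpha/\rho,\tau).
\label{reg}
\end{equation}
This DD is smooth in $\alpha$ for $\alpha_1+\alpha_2<\rho$ and vanishes unless $\alpha_1,\alpha_2>0$. Its kernel $K_{w\star F}(X_1/\rho,X_2/\rho)$ is positive on the wider slab $0<r<\rho$. A solution with these properties will be called regular.

The rescaling in Eq.~(\ref{reg}) has norm at most $\rho^2$ and tends strongly to the identity as $\rho\to1$. So every solution is a limit (\ref{conv}) of regular ones. If $F$ is continuous and vanishes at $\alpha_1\alpha_2=0$, the first form in Eq.~(\ref{star}) converges uniformly on $\beta\ge1-1/\rho$. Taking first $\epsilon\to0$ and then $\rho\to1$, we obtain uniform convergence in this case.

\section{Proof of completeness}
\label{proof}

It remains to approximate a regular solution $F$ by the sums (\ref{ans}) uniformly on $\Omega\times[0,T]$, for each $T$. These sums form a convex cone in the space of real symmetric continuous functions on $\Omega\times[0,T]$. Let $\varphi$ be a bounded linear functional on this space which is nonnegative on all elementary terms. By the Hahn--Banach theorem it suffices to prove that
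\begin{equation}
\varphi(F)\ge0 .
\label{goal}
\end{equation}
We shall see that any such inequality is a superposition of the positivity bounds.

We call a DD smooth in $t$ if it is infinitely differentiable in $\tau\ge0$ in the norm $\|\cdot\|_a$, with each derivative bounded by a power of $1+\tau$. In this section we assume that the original DD has this property. By Eq.~(\ref{star}), all derivatives of the regularized DD in $\alpha$ and $\tau$ then grow at most as powers of $\tau$, locally uniformly in $\alpha$. The assumption is removed in Appendix \ref{app}.

\subsection{Fourier transform of the functional}

We extend $\varphi$ to nonsymmetric functions by symmetrization, and to complex ones by linearity. Let $K(r_1,r_2,\mathbf v)$ be entire on $\mathbb C^4$. Its average $\bar K$ over rotations of $\mathbf v$ is entire in $r_1,r_2,\mathbf v^2$, and Eq.~(\ref{distance}) turns it into a function of $r_1,r_2,\tau$. Define
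\begin{equation}
\ell(K)=\varphi\big(\mathcal B[\bar K]\big).
\end{equation}
For $1<\sigma\le2$, Eq.~(\ref{Bbound}) bounds $|\ell(K)|$ by a constant times the maximum of $|K|$ on the complex polydisc $|r_i|\le\sigma$, $|v^j|\le V$, where $V^2=4T+16$. Consequently
\begin{equation}
W(\mathbf b,k_1,k_2)=\ell\big(e^{i(\mathbf b\mathbf v+k_1r_1-k_2r_2)}\big)
\end{equation}
is an entire function of four variables, with
\begin{equation}
|W|\le C'_\sigma\exp\big[V(|b^1|+|b^2|)+\sigma(|k_1|+|k_2|)\big].
\label{type}
\end{equation}

Let $\mathbf b$ be real. For real polynomials $p',p''$ put $p=p'+ip''$ and $p^*=p'-ip''$. After averaging and symmetrization, $e^{i\mathbf b\mathbf v}p(r_1)p^*(r_2)$ becomes a sum of two terms of Eq.~(\ref{Kans}), so $\ell$ is nonnegative on it. By continuity the same holds for $p(r)=\sum_jc_je^{ik_jr}$ with real $k_j$. Thus $W$ is a positive kernel in $k_1,k_2$. In particular, for real arguments,
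\begin{equation}
W(\mathbf b,k,k)\ge0,\qquad 2|W(\mathbf b,k_1,k_2)|\le W(\mathbf b,k_1,k_1)+W(\mathbf b,k_2,k_2).
\label{CS}
\end{equation}

\subsection{Absence of exponential growth}

The estimate (\ref{type}) allows $W$ to grow exponentially at real arguments, which reflects the instability of the inversion of Eq.~(\ref{KF}). We now show that positivity forbids this growth. This is the step which relies on $M>0$.

Average $W(\mathbf b,k,k)$ over the sphere $\mathbf b^2+k^2=\Lambda^2$. By Eq.~(\ref{distance}), the average of the plane wave is
\begin{equation}
\frac{\sin\Lambda|X_1-X_2|}{\Lambda|X_1-X_2|}=\sum_{m\ge0}\frac{(-\Lambda^2\tau r_1r_2)^m}{(2m+1)!}.
\end{equation}
By Eq.~(\ref{monomial}), its DD is
\begin{equation}
\sum_{m\ge0}\frac{(-\Lambda^2\tau\alpha_1\alpha_2)^m}{(m!)^2}=J_0\big(2\Lambda\sqrt{\tau\alpha_1\alpha_2}\big),
\label{sphere}
\end{equation}
which is bounded by one for all $\Lambda$. Hence every spherical average of the nonnegative function $W(\mathbf b,k,k)$ is at most $\|\varphi\|$. Together with Eq.~(\ref{CS}) this gives
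\begin{equation}
\int_{\mathbf b^2+k_1^2+k_2^2\le\Lambda^2}d^2b\,dk_1dk_2\,|W|\le{\rm const}\cdot\Lambda^4 .
\label{tempered}
\end{equation}
So $W$ is the Fourier transform of a tempered distribution $\Theta(r_1,r_2,\mathbf v)$.

Next we use the Paley--Wiener--Schwartz theorem \cite{Schwartz}: an entire function bounded by $C\exp\sum_ja_j|z_j|$, and by a polynomial for real $z$, is the Fourier transform of a distribution supported in the box $|x_j|\le a_j$. By Eqs.~(\ref{type}) and (\ref{tempered}), the theorem applies to the convolution of $W$ with any smooth function of compact support. This convolution multiplies $\Theta$ by a smooth function which can be chosen nonzero at any given point. Since $\sigma>1$ is arbitrary, $\Theta$ is supported in the box
\begin{equation}
|r_1|,|r_2|\le1,\qquad |v^1|,|v^2|\le V .
\label{box}
\end{equation}
In particular, $\Theta$ has a finite order $q$. Differentiating the identity $\langle\Theta,e^{i(\mathbf b\mathbf v+k_1r_1-k_2r_2)}\rangle=W$ at the origin, we obtain
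\begin{equation}
\langle\Theta,K\rangle=\ell(K)\qquad\text{for all polynomials }K .
\label{poly}
\end{equation}

\subsection{Reduction to the positivity bounds}

Consider DDs of the form $F=G(\alpha_1,\alpha_2,\omega)$ with $\omega=\alpha_1\alpha_2\tau$. Their kernels
\begin{equation}
K_F=\int_0^1dy\,G\big(yr_1,\ \bar yr_2,\ y\bar y|X_1-X_2|^2\big)
\label{KG}
\end{equation}
make sense for $r_i$ of either sign. If $G$ is a polynomial, so is $K_F$, and Eq.~(\ref{poly}) reads
\begin{equation}
\varphi(F)=\langle\Theta,K_F\rangle .
\label{identity}
\end{equation}
Take $1<\rho'<\rho$ and a large $\omega_0$. Both sides of Eq.~(\ref{identity}) are continuous in the $C^q$ norm of $G$ on the convex set $|\alpha_1|+|\alpha_2|\le\rho'$, $0\le\omega\le\omega_0$. Polynomials are dense in this norm, so Eq.~(\ref{identity}) holds for every $G$ of class $C^q$.

Our regular solution is of this form, with $G=F(\alpha_1,\alpha_2,\omega/\alpha_1\alpha_2)$ for $\alpha_1,\alpha_2>0$ and $G=0$ otherwise. Indeed, $F$ is smooth and vanishes outside the positive quadrant, so each of its derivatives is bounded by
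\begin{equation}
C_m(\alpha_1\alpha_2)^m(1+\tau)^s\qquad\text{for every }m .
\end{equation}
The exponent $s$ does not depend on $m$, because in the second form of Eq.~(\ref{star}) the derivatives in $\alpha$ act only on $w$. This bound overcomes all negative powers of $\alpha_1\alpha_2$ produced by the substitution $\tau=\omega/\alpha_1\alpha_2$. Therefore $G$ is smooth, and Eq.~(\ref{identity}) applies. The kernel (\ref{KG}) vanishes if $r_1\le0$ or $r_2\le0$, so it is smooth and positive on the whole slab $|r|<\rho'$.

It is now enough to show that
\begin{equation}
\langle\Theta,K\rangle\ge0
\label{Thetapos}
\end{equation}
for any smooth kernel $K(r_1,r_2,\mathbf v)$ which is positive on a slab $|r|<\rho'$ with $\rho'>1$. Multiply $K$ by $\chi(r_1)\chi(r_2)\zeta(\epsilon\mathbf v)$. Here $\chi$ is a real smooth function supported in $(-\rho',\rho')$ and equal to one near $[-1,1]$. The function $\zeta$ is smooth, has compact support and a nonnegative Fourier transform, and $\zeta(0)=1$. The product $K_\epsilon$ is a positive kernel and a test function of $r_1,r_2,\mathbf v$. Write
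\begin{equation}
K_\epsilon=\int d^2b\,dk_1dk_2\,\hat K_\epsilon\,e^{i(\mathbf b\mathbf v+k_1r_1-k_2r_2)},\qquad
\langle\Theta,K_\epsilon\rangle=\int d^2b\int dk_1dk_2\,W\hat K_\epsilon .
\end{equation}
At each $\mathbf b$, both $W$ and $\hat K_\epsilon$ are positive kernels in $k_1,k_2$. By Schur's theorem so is their pointwise product, and its integral is nonnegative. The limit $\epsilon\to0$ gives Eq.~(\ref{Thetapos}).

Equations (\ref{identity}) and (\ref{Thetapos}) imply Eq.~(\ref{goal}). This proves Statement 1 for DDs smooth in $t$.

\section{Other double distribution representations}
\label{schemes}

Completeness does not depend on the special form (\ref{DD}). The usual DD schemes (see Ref.~\cite{Chouika}) are, apart from $D$-terms, particular cases of
\begin{equation}
H^{(N)}=\sum_{j=0}^N\xi^j\,\mathcal R[f_j].
\label{general}
\end{equation}
For $\xi$-even GPDs the real functions $f_j$ have parity $(-1)^j$ under $\alpha_1\leftrightarrow\alpha_2$.

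\medskip
\noindent\textbf{Statement 2.} \emph{Let $M>0$, and let the $f_j$ be continuous in $\tau$ in the norm $\|\cdot\|_0$. The GPD (\ref{general}) obeys the positivity bounds if and only if it is a limit (\ref{convH}) of GPDs given by the ansatz (\ref{ans}) plus $D$-terms.}
\medskip

The ``if'' part was shown in Section \ref{gpds}. For the converse, apply the regularization (\ref{reg}) to each $f_j$. Equation (\ref{starR}) acts at fixed $\xi$, so the new GPD is positive on $0<r<\rho$. It tends to the old one in the sense (\ref{convH}).

For a regularized function $f$ put $g(\alpha)=\int_0^1ds\,f(s\alpha)$, so that $f=(1+\alpha_1\partial_1+\alpha_2\partial_2)g$. The function $g$ has the same smoothness as $f$ and also vanishes unless $\alpha_1,\alpha_2>0$. On the integration line of Eq.~(\ref{DD}),
\begin{equation}
(1+\xi)f-(1-x)\,\partial_1g=\big[(1+\xi)\partial_2-(1-\xi)\partial_1\big](\alpha_2g).
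\end{equation}
The right-hand side is a derivative along this line. It drops out of the kernel (\ref{KF}) for all $0<r_i<\rho$, and in the full GPD it leaves only a term at $\beta=0$:
\begin{equation}
(1+\xi)\mathcal R[f]=(1-x)\mathcal R[\partial_1g]+2\xi\,\mathcal R[\alpha_2g\,\delta(\beta)].
\label{convert}
\end{equation}
A second identity follows by $\xi\to-\xi$, $\alpha_1\leftrightarrow\alpha_2$.

Each $\xi^j$ with $j\le N$ is a homogeneous polynomial of degree $N$ in $1+\xi$ and $1-\xi$. Using the two identities $N$ times and keeping the $\xi$-even part, we bring the regularized GPD to the form $(1-x)^N\mathcal R[F]$ plus $D$-terms (\ref{Dterms}). Here $F$ is a regular solution, and Statement 1 completes the proof.

\section{Spin-1/2 hadrons}
\label{nucleon}

Consider quarks ($N=1$) or gluons ($N=2$) of positive helicity; the other helicity follows by parity. Let $A_{\lambda\lambda'}$ be the matrix element with initial and final hadron helicities $\lambda,\lambda'$. Put $v_\pm=v^1\pm iv^2$. In our variables the standard expressions \cite{Diehl-flip,Diehl-rev} are
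\begin{equation}
A_{\pm\pm}=\frac{\sqrt{1-\xi^2}}2\Big[H\pm\tilde H-\frac{\xi^2}{1-\xi^2}(E\pm\tilde E)\Big],\qquad
A_{\pm\mp}=\pm\frac{v_\pm}{4\sqrt{r_1r_2}}\,(E\pm\xi\tilde E).
\label{A}
\end{equation}
The positivity bounds \cite{P-bounds} say that $(1-x)^{1-N}A_{\lambda\lambda'}$ is a positive matrix kernel on the slab.

We solve polynomiality by writing
\begin{equation}
H+E\pm\tilde H=(1-x)^{N-1}\mathcal R[F_\pm],\qquad E+\xi\tilde E=2(1-x)^N\mathcal R[F_0].
\label{DDnucleon}
\end{equation}
The three DDs are real, and $F_\pm$ are symmetric. The symmetric and antisymmetric parts of $F_0$ give $E$ and $\xi\tilde E$. Let $C=K_{F_0}$ and $C'(r_1,r_2)=C(r_2,r_1)$. Substitution into Eq.~(\ref{A}) gives $A=(1-x)^{N-1}\sqrt{r_1r_2}\,\mathsf K$, where
\begin{equation}
\mathsf K=\begin{pmatrix}K_{F_+}-r_2C-r_1C'&v_+C\\ -v_-C'&K_{F_-}-r_1C-r_2C'\end{pmatrix}.
\label{matrix}
\end{equation}

An elementary term is now specified by $b\ge0$ and two real polynomials $p_\pm$:
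\begin{align}
F_0&=\mathcal B[C],\qquad C=p_+(r_1)\,p_-(r_2)\,J_1(b|\mathbf v|)/|\mathbf v|,\nonumber\\
F_+&=\mathcal B\big[p_+(r_1)p_+(r_2)J_0(b|\mathbf v|)+r_2C+r_1C'\big],\label{ansnucleon}\\
F_-&=\mathcal B\big[p_-(r_1)p_-(r_2)J_0(b|\mathbf v|)+r_1C+r_2C'\big].\nonumber
\end{align}
Here $\mathbf v^2=\tau r_1r_2-(r_1-r_2)^2$, and all arguments of $\mathcal B$ are entire. The resulting matrix is manifestly positive:
\begin{equation}
\mathsf K_{\lambda\lambda'}=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{i\mathbf b\mathbf v}\psi_\lambda(r_1)\psi^*_{\lambda'}(r_2),\qquad
\psi=(-ie^{i\phi}p_+,\ p_-),\qquad \mathbf b=b(\cos\phi,\sin\phi).
\end{equation}

\medskip
\noindent\textbf{Statement 3.} \emph{Let $M>0$. Suppose that $E+\xi\tilde E$ has the form (\ref{general}) with no parity condition, and that $H+E\pm\tilde H$ have the $\xi$-even form (\ref{general}) with $N-1$ in place of $N$. Let all DDs be integrable and smooth in $t$. Then the positivity bounds hold if and only if $H,E,\tilde H,\xi\tilde E$ are the limit (\ref{convH}) of a sequence of finite sums of the terms (\ref{ansnucleon}) plus $D$-terms.}
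\medskip

Again only the ``only if'' part needs a proof. Equation (\ref{starR}) transforms all four GPDs in the same way, and the coefficients in Eq.~(\ref{A}) are invariant under dilations. Hence the regularization preserves the positivity of the matrix. Equation (\ref{convert}) then gives the form (\ref{DDnucleon}) up to $D$-terms, with $\mathsf K$ positive on $0<r<\rho$.

Let $\varphi(F_+,F_-,F_0)$ be a bounded functional which is nonnegative on the terms (\ref{ansnucleon}). We define $\ell$ on an entire $2\times2$ matrix function $\mathsf K(r_1,r_2,\mathbf v)$ in three steps.
\begin{enumerate}
\item Average $U_\phi^{-1}\mathsf K(r_1,r_2,R_\phi\mathbf v)U_\phi$ over the rotations $R_\phi$, with $U_\phi={\rm diag}(e^{i\phi},1)$. The off-diagonal entries take the form $v_+C$ and $-v_-C'$. The functions $C,C'$ and the diagonal entries are entire in $r_1,r_2,\mathbf v^2$.
\item Symmetrize the diagonal entries in $r_1,r_2$, and replace both $C(r_1,r_2)$ and $C'(r_2,r_1)$ by their mean.
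\item Solve Eq.~(\ref{matrix}) for $K_{F_\pm}$ and $K_{F_0}$, apply $\mathcal B$, and evaluate $\varphi$.
\end{enumerate}
This $\ell$ obeys the same polydisc bound as before. For complex polynomials $\psi_\lambda$, steps 1 and 2 turn $e^{i\mathbf b\mathbf v}\psi_\lambda(r_1)\psi^*_{\lambda'}(r_2)$ into the sum of two elementary kernels, built from the real and the imaginary parts of $p_\pm$.

Let $W_{\lambda\lambda'}$ be the value of $\ell$ on the plane wave placed in the entry $\lambda\lambda'$. By the previous remark, it is a positive kernel in $(\lambda,k_1)$ and $(\lambda',k_2)$, so all its entries are bounded through its trace as in Eq.~(\ref{CS}). The spherical average of the trace is the value of $\varphi$ at $F_0=0$, with $F_+=F_-$ given by Eq.~(\ref{sphere}). It is therefore bounded, and we obtain a matrix distribution $\Theta$ supported in the box (\ref{box}).

The coefficients in Eq.~(\ref{matrix}) are polynomials. Thus the identity $\varphi=\langle\Theta,\mathsf K\rangle$ extends from polynomial DDs to regular ones exactly as Eq.~(\ref{identity}) did. The proof of Eq.~(\ref{Thetapos}) goes through with sums over $\lambda,\lambda'$ added to the integrals over $k_1,k_2$. This proves Statement 3.

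\section{Conclusions}

We have shown that for $M>0$ the solutions of the polynomiality and positivity constraints form the closed convex cone generated by the elementary terms of Eq.~(\ref{ans}), up to $D$-terms. This answers the question of the missing solutions raised in Ref.~\cite{P-solution}. For the nucleon the same role is played by the terms (\ref{ansnucleon}).

For a finite amount of data no limit is needed, except at the boundary of the allowed region. Consider $d$ linear observables which are continuous in the sense (\ref{conv}), for example generalized form factors at several values of $t$ (with $a=0$). Their values on all solutions and on the ansatz form two convex cones in $\mathbb R^d$ with the same closure, and hence with the same relative interior \cite{Rock}. By Carath\'eodory's theorem, every point of this interior is reproduced exactly by at most $d$ elementary terms.

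Terms with a common $b$ combine into $\sum_{m,n}L_{mn}r_1^mr_2^n$ with a positive matrix $L$, and the GPD is linear in $L$. On a grid of values of $b$, a least squares fit of linear observables is therefore a semidefinite program. Refining and extending the grid and raising the degree exhausts all solutions.

Several questions remain open. The proof gives no rate of convergence, and the approximation is uniform only on bounded intervals of $t$. The massless case is not covered, since the three-dimensional distance (\ref{distance}) is then absent. Parton helicity flip GPDs have not been considered.

\appendix

\section{Continuous dependence on $t$}
\label{app}

Here we prove Eq.~(\ref{goal}) for a regular solution $F$ whose derivatives in $\alpha$ are only continuous in $(\alpha,\tau)$. The construction of $\Theta$ did not involve $F$. So we may use Eq.~(\ref{identity}) for any $G$ of class $C^q$, as well as Eq.~(\ref{Thetapos}).

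\subsection{Localization in $t$}

Let $g(r_1,r_2,\mathbf v)$ be smooth and rotation invariant. Suppose that it vanishes unless $r_1,r_2\ge\epsilon>0$ and $\tau\ge3T/2$. We claim that $\langle\Theta,g\rangle=0$.

Near the box (\ref{box}), $\tau$ is bounded on the support of $g$. Hence we can write there
\begin{equation}
g=(r_1r_2)^{q+1}\,\theta(r_1)\theta(r_2)\,\zeta(\tau)\,g_1 ,
\end{equation}
where $\theta$ is the step function, $g_1$ is smooth, and $\zeta$ is smooth with compact support in $\tau>T$. The factor in front of $g_1$ is of class $C^q$, since each derivative lowers the power of $r_1r_2$ by at most one. We may therefore approximate $g_1$ in $C^q$ by polynomials, which after averaging over rotations are polynomials in $r_1,r_2,\tau$.

For such $g_1$, Eq.~(\ref{monomial}) shows that $g$ is the kernel of a DD equal to $(\alpha_1\alpha_2)^{q+1}\theta(\alpha_1)\theta(\alpha_2)\zeta(\tau)$ times a polynomial. This DD vanishes for $\tau\le T$, and its function $G$ is of class $C^q$. The claim follows from Eq.~(\ref{identity}).

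Fix a smooth $\eta(\tau)$ equal to one for $\tau\le3T/2$ and to zero for $\tau\ge2T$. Let $K'$ be a smooth, rotation invariant, positive kernel on $0<r<\rho'$, with $\rho'>1$. Suppose that for $\tau\le2T$ it vanishes with all derivatives faster than any power of $r_1r_2$. Take a smooth $\chi$ equal to zero below $1$ and to one above $2$. Then
\begin{equation}
\langle\Theta,\eta K'\rangle
=\lim_{\epsilon\to0}\big\langle\Theta,\chi(r_1/\epsilon)\chi(r_2/\epsilon)\,\eta K'\big\rangle
=\lim_{\epsilon\to0}\big\langle\Theta,\chi(r_1/\epsilon)\chi(r_2/\epsilon)\,K'\big\rangle\ge0 .
\label{local}
\end{equation}

\subsection{Covariant smoothing}

Set $M=1$ and identify the half-space $r>0$ with the mass shell by $u=nP=1/r$, $P^\perp=-\mathbf v/r$, for a fixed light-like $n$. Equation (\ref{distance}) then states that $\tau=-(P_1-P_2)^2$. Let
\begin{equation}
h_\delta(P,P')=c_\delta\,h\big(-(P-P')^2/\delta^2\big),
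\end{equation}
where $h\ge0$ is smooth with compact support. The constant $c_\delta$ normalizes $h_\delta$ to one in the invariant measure $dP'$. With $K=K_F$ regarded as a function of $u_1,u_2,\tau$, define
\begin{equation}
K^\delta=\int dP_1'dP_2'\,h_\delta(P_1,P_1')\,h_\delta(P_2,P_2')\,K(u_1',u_2',\tau').
\end{equation}
For small $\delta$ this kernel satisfies the conditions of Eq.~(\ref{local}).

Expand $K(u_1',u_2',\tau')$ in powers of $u_i'-u_i$ through total order $q$, at fixed $\tau'$. The remainder is $O(\delta^{q+1})$ and vanishes faster than any power of $r_1r_2$. A derivative in $X_i$ acts on $h_\delta$ or on $u_i$ but not on $\tau'$, and costs at most $1/\delta$ times a power of $1/r_i$. So the remainder contributes $O(\delta)$ to $\eta K^\delta$ in the $C^q$ norm.

The terms of the expansion involve the integrals
\begin{equation}
I[f]=\int dP_1'dP_2'\,h_\delta(P_1,P_1')\,h_\delta(P_2,P_2')\,[n(P_1'-P_1)]^{d_1}[n(P_2'-P_2)]^{d_2}f(\tau'),
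\end{equation}
with $d=d_1+d_2\le q$ and $f=\partial_{u_1}^{d_1}\partial_{u_2}^{d_2}K(u_1,u_2,\cdot)$. Let us study $I[f]$ for a fixed continuous $f$ and $\tau\le2T$.

In the rest frame of $P_1$ write $n=u_1(1,\mathbf n)$, and let $\mathbf p$ be the momentum of $P_2$. The function $J=I/u_1^d$ is rotation invariant, smooth in $\mathbf p$, and polynomial of degree at most $d$ in $\mathbf n$. It therefore has the Legendre expansion
\begin{equation}
J=\sum_{l=0}^dc_l\,|\mathbf p|^l\,{\rm P}_l\Big(\frac{\mathbf p\mathbf n}{|\mathbf p|}\Big),\qquad
\mathbf p^2=\tau+\frac{\tau^2}4,\qquad \mathbf p\mathbf n=1+\frac\tau2-\frac{u_2}{u_1}.
\end{equation}
Polynomials in $\mathbf p$ of degree less than $l$ are orthogonal to ${\rm P}_l$. Taylor's formula thus gives
\begin{equation}
|c_l|\le{\rm const}\cdot\max|\partial_{\mathbf p}^lJ|\le{\rm const}\cdot\delta^{d-l}\max_{\tau'\le3T}|f| .
\label{cl}
\end{equation}
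It also shows that $c_l$ is a smooth even function of $|\mathbf p|$. Such a function is smooth in $\mathbf p^2$ \cite{Whitney}. Consequently
\begin{equation}
I[f]=\sum_{j=0}^du_1^{d-j}u_2^j\,\big(S^\delta_{d_1d_2j}f\big)(\tau).
\end{equation}
The operators $S^\delta$ map continuous functions of $\tau$ to smooth ones. By Eq.~(\ref{cl}) they are bounded in the maximum norm uniformly in $\delta$.

If $f$ is smooth, we can boost the variable $P_2'$ to the rest frame of $P_2$. Then $h_\delta$ no longer depends on $\mathbf p$, and all derivatives of $J$ are $O(\delta^d)$. Hence $S^\delta f\to0$ for $d\ge1$, and $S^\delta f\to f$ for $d=0$. By the uniform bound, these limits hold for all continuous $f$, uniformly on compact families.

It remains to return to DDs. For functions smooth in $\alpha$ and vanishing outside the positive quadrant, Eq.~(\ref{KF}) gives $r_1K_{\partial_1F}=r_2K_{\partial_2F}$, because the difference is the integral of a total derivative in $y$. Thus
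\begin{equation}
u_i\partial_{u_i}K_F=-K_{\alpha_i\partial_iF},\qquad
\frac{u_2}{u_1}K_F=K_{\partial_2\partial_1^{-1}F},\qquad
\frac{u_1}{u_2}K_F=K_{\partial_1\partial_2^{-1}F},
\end{equation}
where $\partial_i^{-1}$ is the integral from $\alpha_i=0$. These operations preserve the class of functions just described. So $u_1^{d-j}u_2^j\,\partial_{u_1}^{d_1}\partial_{u_2}^{d_2}K$ is the kernel of a DD $F_{d_1d_2j}$ of the same class, with $F_{000}=F$.

The Taylor terms of $K^\delta$ therefore add up to the kernel of
\begin{equation}
F^\delta=\sum_{d_1+d_2\le q}\ \sum_{j=0}^{d_1+d_2}\frac{1}{d_1!\,d_2!}\,S^\delta_{d_1d_2j}F_{d_1d_2j}.
\end{equation}
This DD is smooth in all variables and tends to $F$ uniformly on $\Omega\times[0,T]$. Applying Eq.~(\ref{identity}) to $\eta F^\delta$, we find
\begin{equation}
\varphi(F^\delta)=\langle\Theta,\eta K_{F^\delta}\rangle=\langle\Theta,\eta K^\delta\rangle+O(\delta).
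\end{equation}
By Eq.~(\ref{local}), the limit $\delta\to0$ gives $\varphi(F)\ge0$. This completes the proof of Statement 1.

\end{document}
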